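# A Short Proof of the Gesztesy–Tkachenko Criterion for Hill Operators of Scalar Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesztesy and Tkachenko characterized the Hill operators $H=-d^2/dx^2+V$ that are spectral operators of scalar type. We give a short, self-contained proof of their criterion in all three of its forms, based on one formula for the Green's function of the quasi-periodic problems. The proof requires only $V\in L^1_{\rm loc}(\mathbb R)$. It also shows that $H$ is of scalar type exactly when $\|(H-z)^{-1}\|\le C/\operatorname{dist}(z,\sigma(H))$.

## 1. Introduction

The purpose of this paper is to simplify the proof of the theorem of Gesztesy and Tkachenko [8], [9], which decides when a Hill operator
$$H=-\frac{d^2}{dx^2}+V(x)$$
in $L^2(\mathbb R)$, with $V$ complex-valued and periodic, is a spectral operator of scalar type in Dunford's sense (see Appendix A). We begin with the background.

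The spectrum of $H$ was described in the 1960s by Serov [17], Rofe-Beketov [16], and McGarvey [12]. McGarvey also reduced the spectrality of $H$ to a uniform bound on the spectral projections of the quasi-periodic operators $H(t)$ on one period. Veliev [18] related spectral singularities of $H$ to root functions of $H(t)$. The criterion of [9] is stated in terms of the monodromy matrix or, equivalently, in terms of the periodic, antiperiodic, and Dirichlet spectra. Its proof, for $V\in L^2_{\rm loc}(\mathbb R)$, has four parts:

- uniform $\ell^2$-asymptotics for the eigenvalues of $H(t)$, obtained from Paley–Wiener representations;
- a construction of projections on regular spectral arcs, and their identification with the spectral measure;
- a test function analysis at critical points of the discriminant and at infinity;
- a functional model.

The closest later work known to us is Veliev's paper [19]. For $V\in L^1_{\rm loc}(\mathbb R)$, it deduces from McGarvey's theorem and uniform asymptotics of the Bloch eigenvalues and eigenfunctions that $H$ is spectral if and only if it has no spectral singularities, finite or at infinity. It does not derive the conditions of [9]. The related Riesz basis problem for $H(0)$ and $H(\pi)$ was solved in [10] and [4].

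Our proof uses none of the four parts above, nor McGarvey's theorem. The Green's function of $H(t)$ is an entire function plus a quotient whose numerator, on the spectrum, has the size of the traceless part of the monodromy matrix. Necessity follows by inserting this formula into the resolvent bound that every scalar-type operator satisfies. Sufficiency follows from Bessel's inequality and the residue theorem. The other two forms of the criterion follow from one local lemma and one two-sided estimate at high energy.

Several ingredients have earlier sources. Combining bounds on single projections with a Bessel inequality is the scheme of both [9] and [19]. The power series argument in Lemma 4.1 goes back to Duffin and Eachus [5], and the contour integration in Section 6 to Birkhoff [2]. Linear resolvent growth was studied as a test for similarity to a normal operator in [1], and for differential operators on an interval in [13]. Differentiating the determinant identity at a Dirichlet eigenvalue, as in Lemma 7.2, is a device from [9]. The quantity $\tau_k$ in that lemma measures the spectral triangles of [3].

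Section 2 collects the Floquet theory we need, and Section 3 states the results. Section 4 contains three estimates for $H(t)$. Necessity and sufficiency are proved in Sections 5 and 6, and the remaining forms of the criterion in Section 7. Section 8 closes with some remarks.

## 2. Preliminaries on Floquet Theory

A prime denotes an $x$-derivative and $\bullet$ a $z$-derivative. Scalar products are linear in the second factor. Constants $C$ depend only on $V$ unless indicated. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The following is assumed throughout.

**Hypothesis 2.1.** $V\in L^1_{\rm loc}(\mathbb R)$ is complex-valued and has period $\pi$.

Let $L=-d^2/dx^2+V$. The operator $H$ acts as $L$ on those $u\in L^2(\mathbb R)$ for which $u,u'$ are locally absolutely continuous and $Lu\in L^2(\mathbb R)$. For $t\in[0,2\pi]$, the operator $H(t)$ in $L^2([0,\pi])$ is defined likewise, with the boundary conditions
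$$u(\pi)=e^{it}u(0),\qquad u'(\pi)=e^{it}u'(0).$$
We put $R(z)=(H-z)^{-1}$ and $R_t(z)=(H(t)-z)^{-1}$.

Let $\theta(z,\cdot)$ and $\phi(z,\cdot)$ solve $Lu=zu$ with $\theta=\phi'=1$ and $\theta'=\phi=0$ at $x=0$. They are entire in $z$. Set $\Delta_\pm(z)=[\theta(z,\pi)\pm\phi'(z,\pi)]/2$. The monodromy matrix is $M(z)=\Delta_+(z)I+N(z)$, where
$$N(z)=\begin{pmatrix}\Delta_-(z)&\phi(z,\pi)\\ \theta'(z,\pi)&-\Delta_-(z)\end{pmatrix}.$$
Since $\det M=1$,
$$\Delta_+(z)^2-1=-\det N(z)=\Delta_-(z)^2+\phi(z,\pi)\theta'(z,\pi).\tag{2.1}$$

Write $z=\zeta^2$ and $\nu=\nu(z)=1+|z|^{1/2}$. The only asymptotic information we use is the basic estimate
$$|\theta-\cos\zeta x|+|\phi'-\cos\zeta x|+\nu\Big|\phi-\frac{\sin\zeta x}{\zeta}\Big|+\frac{|\theta'+\zeta\sin\zeta x|}{\nu}\le\frac{Ce^{|\operatorname{Im}\zeta|x}}{\nu}\tag{2.2}$$
for $\zeta\in\mathbb C$ and $x\in[0,\pi]$. It follows from Gronwall's inequality applied to the Volterra equations for $\theta$ and $\phi$, and involves $V$ only through $\|V\|_{L^1([0,\pi])}$ (cf. [15, Ch. 1]). In particular, we may fix $A\ge1$ such that
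$$|\Delta_+(\zeta^2)|\ge2\quad\text{for }|\operatorname{Im}\zeta|\ge A.\tag{2.3}$$

The zeros of $\Delta_+^2-1$, $\phi(\cdot,\pi)$, and $\Delta_+^\bullet$, repeated according to multiplicity, are denoted by $\{\lambda_0^+,\lambda_k^\pm\}_{k\ge1}$, $\{\mu_k\}_{k\ge1}$, and $\{\delta_k\}_{k\ge1}$. They are the periodic and antiperiodic eigenvalues, the Dirichlet eigenvalues, and the critical points of $\Delta_+$, respectively. We use the standard labeling given by Rouché's theorem, in which $\lambda_k^\pm$, $\mu_k$, and $\delta_k$ are all $k^2+o(k)$.

Next, introduce
$$Y(z,x)=\big(\theta(z,x),\phi(z,x)\big),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Let $K(z)$ be the Volterra operator in $L^2([0,\pi])$ with kernel $Y(z,x)JY(z,y)^\top$ for $y<x$. Let $B_t(z)$ be the integral operator with kernel
$$Y(z,x)\big(M(z)-e^{-it}I\big)JY(z,y)^\top .$$
Both are entire in $z$. The next two lemmas are classical, and we include their proofs for completeness.

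**Lemma 2.2.** *The spectrum of $H(t)$ consists of eigenvalues and equals $\{\lambda:\Delta_+(\lambda)=\cos t\}$. Outside this set,*
$$R_t(z)=K(z)-\frac{B_t(z)}{2(\Delta_+(z)-\cos t)}.\tag{2.4}$$

*Proof.* By variation of constants, the solutions of $(L-z)u=f$ are $u=Yc+K(z)f$ with $c\in\mathbb C^2$. The boundary conditions read
$$(M-e^{it}I)c=-Mv,\qquad v=\int_0^\pi JY(z,y)^\top f(y)\,dy.$$
The matrix $M-e^{it}I$ is singular exactly when $\Delta_+=\cos t$. Otherwise the Cayley–Hamilton identity
$$(M-e^{it}I)(M-e^{-it}I)=2(\Delta_+-\cos t)M\tag{2.5}$$
gives $c=-(M-e^{-it}I)v/[2(\Delta_+-\cos t)]$. ∎

The Gel'fand transform [7] and its inverse are
$$(\mathcal Gf)(x,t)=\sum_{n\in\mathbb Z}f(x+n\pi)e^{-int},\qquad f(x+n\pi)=\frac1{2\pi}\int_0^{2\pi}(\mathcal Gf)(x,t)e^{int}\,dt .$$
By Parseval's identity, $\mathcal G$ is unitary from $L^2(\mathbb R)$ onto $L^2\big([0,2\pi],dt/2\pi;L^2([0,\pi])\big)$.

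**Lemma 2.3.** *One has $\sigma(H)=\Delta_+^{-1}([-1,1])$, and this set has no isolated points. For $z\notin\sigma(H)$,*
$$\mathcal GR(z)\mathcal G^{-1}=\int^\oplus R_t(z)\,\frac{dt}{2\pi},\qquad \|R(z)\|=\max_t\|R_t(z)\|.\tag{2.6}$$

*Proof.* Suppose $\Delta_+(z)\notin[-1,1]$. By (2.4), $R_t(z)$ is continuous in $t$, even as a map into $C^1([0,\pi])$. Given $f\in L^2(\mathbb R)$, define $u$ by $(\mathcal Gu)(\cdot,t)=R_t(z)(\mathcal Gf)(\cdot,t)$. The boundary conditions make $u$ and $u'$ continuous at the points $n\pi$, so $u\in\operatorname{dom}(H)$ and $(H-z)u=f$. Since $M(z)$ has no eigenvalue on the unit circle, each nonzero solution of $Lu=zu$ grows exponentially in at least one direction. Thus $H-z$ is injective, and (2.6) follows.

If $\Delta_+(\lambda)=\cos t$, then $\|R(z)\|\ge\|R_t(z)\|\ge|z-\lambda|^{-1}$ for all $z$ as above. Since $\Delta_+$ is an open map, such $z$ accumulate at $\lambda$, so $\lambda\in\sigma(H)$. Openness also excludes isolated points. ∎

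## 3. Principal Results

For $V\in L^2_{\rm loc}(\mathbb R)$, Theorem 3.1 without item (b), Theorem 3.2, and Theorem 3.3 are Theorems 3.6, 3.5, and 3.7 of [9], in the numbering of the arXiv version. Bounds on quotients by $\Delta_+^\bullet$ are understood at the points where $\Delta_+^\bullet\neq0$.

**Theorem 3.1.** *The following are equivalent.*

*(a) $H$ is a spectral operator of scalar type.*

*(b) $\|R(z)\|\le C/\operatorname{dist}(z,\sigma(H))$ for all $z\notin\sigma(H)$.*

*(c) The three functions*
$$\frac{\phi(\lambda,\pi)}{\Delta_+^\bullet(\lambda)},\qquad\frac{\Delta_-(\lambda)}{(1+|\lambda|^{1/2})\Delta_+^\bullet(\lambda)},\qquad\frac{\theta'(\lambda,\pi)}{(1+|\lambda|)\Delta_+^\bullet(\lambda)}\tag{3.1}$$
*are bounded on $\sigma(H)$.*

*In this case the entries of $N/\Delta_+^\bullet$ are analytic in a neighborhood of $\sigma(H)$. Every zero $\lambda_0\in\sigma(H)$ of $\Delta_+^\bullet$ is simple and satisfies $N(\lambda_0)=0$ and $\Delta_+(\lambda_0)^2=1$. Moreover, $\sigma(H)$ is a disjoint union of at most countably many simple, possibly unbounded, analytic arcs.*

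**Theorem 3.2.** *$H$ is a spectral operator of scalar type if and only if both of the following hold.*

*(i) The function $\dfrac{\Delta_+(z)^2-1-\Delta_-(z)^2}{\phi(z,\pi)\Delta_+^\bullet(z)}$ is analytic in a neighborhood of $\sigma(H)$.*

*(ii) The first two functions in (3.1) are bounded on $\sigma(H)$.*

A root function of $H(t)$ at $\lambda$ is a nonzero element of $\ker(H(t)-\lambda)^m$ for some $m\ge1$.

**Theorem 3.3.** *$H$ is a spectral operator of scalar type if and only if all of the following hold.*

*(i) Each multiple periodic or antiperiodic eigenvalue is a Dirichlet eigenvalue.*

*(ii) For each $t\in[0,2\pi]$, all root functions of $H(t)$ are eigenfunctions.*

*(iii) The three sequences*
$$\frac{|\lambda_k^+-\lambda_k^-|}{\operatorname{dist}(\delta_k,\sigma(H))},\qquad\frac{|\mu_k-\lambda_k^-|}{\operatorname{dist}(\delta_k,\sigma(H))},\qquad\frac{|\mu_k-\lambda_k^+|}{\operatorname{dist}(\delta_k,\sigma(H))}$$
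*are bounded on $\mathcal Q=\{k:\delta_k\notin\sigma(H)\}$.*

We measure the size of $N(z)$ by
$$\beta(z)=|\phi(z,\pi)|+\nu^{-1}|\Delta_-(z)|+\nu^{-2}|\theta'(z,\pi)|.$$
Since $\sigma(H)$ has no isolated points, condition (c) is equivalent to
$$\beta(\lambda)\le C|\Delta_+^\bullet(\lambda)|,\qquad\lambda\in\sigma(H).\tag{3.2}$$

## 4. Estimates for the Operators $H(t)$

By (2.3), each $\lambda\in\sigma(H)$ can be written as $\zeta^2$ with $\operatorname{Re}\zeta\ge0$ and $|\operatorname{Im}\zeta|<A$. Then $\nu-\zeta$ is bounded, so (2.2) gives
$$\big(\theta(\lambda,x),\nu\phi(\lambda,x)\big)=(\cos\zeta x,\sin\zeta x)+O(1/\nu),\tag{4.1}$$
uniformly for $\lambda\in\sigma(H)$ and $x\in[0,\pi]$. Define $T_\lambda:\mathbb C^2\to L^2([0,\pi])$ and its transpose by
$$T_\lambda c=c_1\theta(\lambda,\cdot)+c_2\nu\phi(\lambda,\cdot),\qquad T_\lambda^\top f=\int_0^\pi\big(\theta(\lambda,y),\nu\phi(\lambda,y)\big)^\top f(y)\,dy.$$

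**Lemma 4.1.** *(i) $\|T_\lambda c\|\asymp|c|$, uniformly for $\lambda\in\sigma(H)$.*

*(ii) $\sum_{\lambda\in\sigma(H(t))}|T_\lambda^\top f|^2\le C\|f\|^2$, uniformly in $t$.*

*Proof.* (i) The functions $e^{\pm i\zeta x}$ have norms $\asymp1$ in $L^2([0,\pi])$, and their scalar product is $O(1/\nu)$. With (4.1), this proves the claim for large $|\lambda|$. On bounded sets it follows from continuity and the linear independence of $\theta$ and $\phi$.

(ii) For $n\ge0$, let $Z_n$ be the set of eigenvalues $\zeta^2$ of $H(t)$ with $n\le\operatorname{Re}\zeta<n+1$. The function $\Delta_+(\zeta^2)-\cos t$ has modulus at least $1$ at $n+iA$, by (2.3). On the disc of radius $6A$ about that point it is bounded uniformly in $n$ and $t$, by (2.2). The values of $\zeta$ belonging to $Z_n$ are zeros in the concentric disc of radius $3A$. Jensen's formula therefore gives $\#Z_n\le C$.

Consequently, the remainders in (4.1) contribute at most $C\sum_n(1+n)^{-2}\|f\|^2$ to the sum. For the main terms, note that $|\zeta-n|\le2A$ on $Z_n$, and expand $e^{\pm i(\zeta-n)x}$ in its power series:
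$$\Big|\int_0^\pi e^{\pm i\zeta x}f(x)\,dx\Big|\le\sum_{j\ge0}\frac{(2A)^j}{j!}\Big|\int_0^\pi e^{\pm inx}x^jf(x)\,dx\Big|.$$
By the inequalities of Minkowski and Bessel, the right side has $\ell^2$-norm in $n$ at most $\sqrt{2\pi}\,e^{2\pi A}\|f\|$. ∎

**Lemma 4.2.** *Uniformly in $t$ and $\lambda\in\sigma(H(t))$,*
$$\|B_t(\lambda)\|\asymp\beta(\lambda),\qquad|(g,B_t(\lambda)f)|\le C\beta(\lambda)\,|T_\lambda^\top\bar g|\,|T_\lambda^\top f|.$$

*Proof.* Here $M-e^{-it}I=N+i\sin t\,I$. Hence $B_t(\lambda)=T_\lambda XT_\lambda^\top$ with
$$X=\begin{pmatrix}-\phi(\lambda,\pi)&\nu^{-1}(\Delta_-(\lambda)+i\sin t)\\ \nu^{-1}(\Delta_-(\lambda)-i\sin t)&\nu^{-2}\theta'(\lambda,\pi)\end{pmatrix}.$$
Clearly $\beta\lesssim\|X\|$. By (2.1), $\sin^2t\le|\Delta_-|^2+|\phi\theta'|\le\nu^2\beta^2$, so also $\|X\|\lesssim\beta$. This gives the second assertion. The first follows because $\|B_t(\lambda)\|\asymp\|X\|$ by Lemma 4.1(i). ∎

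**Lemma 4.3.** *Fix $t\notin\pi\mathbb Z$. For large $n\in\mathbb N$, the circle $|z|=n^2$ does not meet $\sigma(H(t))$, and $\|R_t(z)\|\le C_tn^{-1/2}$ on it.*

*Proof.* Let $(H(t)-z)u=f$ and $|z|=n^2$. Expand $u$ in the orthogonal basis $e^{i\xi x}$, $\xi\in2\mathbb Z+t/\pi$. Since $-u''-zu=f-Vu$,
$$\|u\|_\infty\le\frac1\pi\sum_\xi\frac1{|\xi^2-z|}\,\big(\|f\|_1+\|V\|_1\|u\|_\infty\big),$$
with all norms taken on $[0,\pi]$. Now
$$|\xi^2-z|\ge\big||\xi|-n\big|(|\xi|+n)\ge n^{1/2}\big||\xi|-n\big|^{3/2}.$$
As $t/\pi\notin\mathbb Z$, the sum is at most $C_tn^{-1/2}$. For large $n$ the term containing $V$ can be absorbed on the left, which proves both claims. ∎

## 5. Necessity of the Conditions

*Proof of (a)⇒(b)⇒(c) in Theorem 3.1.* The first implication holds for every scalar-type operator, by (A.1).

Assume (b), and let $\lambda\in\sigma(H)$ with $\Delta_+(\lambda)=\cos t$. By the open mapping theorem, there are points $z_\varepsilon\to\lambda$ with
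$$\Delta_+(z_\varepsilon)=\cos t+i\varepsilon,\qquad\varepsilon\downarrow0 .$$
Let $\lambda_\varepsilon$ be a point of $\sigma(H)$ nearest to $z_\varepsilon$. Then $\lambda_\varepsilon\to\lambda$ and $\Delta_+(\lambda_\varepsilon)$ is real, so
$$\varepsilon\le|\Delta_+(z_\varepsilon)-\Delta_+(\lambda_\varepsilon)|\le\big(|\Delta_+^\bullet(\lambda)|+o(1)\big)\operatorname{dist}(z_\varepsilon,\sigma(H)).$$
By (2.4), (2.6), and (b),
$$\tfrac12\|B_t(\lambda)\|=\lim_{\varepsilon\downarrow0}\varepsilon\|R_t(z_\varepsilon)\|\le C|\Delta_+^\bullet(\lambda)|.$$
Lemma 4.2 turns this into (3.2). ∎

## 6. Sufficiency of the Conditions

*Proof of (c)⇒(a) in Theorem 3.1.* Assume (3.2) and fix $t\notin\pi\mathbb Z$. If $\lambda\in\sigma(H(t))$, then $\det N(\lambda)=\sin^2t\ne0$. Thus $\beta(\lambda)>0$, and (3.2) gives $\Delta_+^\bullet(\lambda)\ne0$. By (2.4), $R_t$ has a simple pole at $\lambda$, with Riesz projection
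$$P_t(\lambda)=-\operatorname*{res}_{z=\lambda}R_t(z)=\frac{B_t(\lambda)}{2\Delta_+^\bullet(\lambda)}.\tag{6.1}$$
Combining (3.2), Lemma 4.2, Lemma 4.1(ii), and the Cauchy–Schwarz inequality, we obtain
$$\sum_{\lambda\in\sigma(H(t))}|(g,P_t(\lambda)f)|\le C\|f\|\,\|g\|,\tag{6.2}$$
with $C$ independent of $t$.

For each bounded Borel function $h$ on $\sigma(H)$, the series
$$\Phi_t(h)=\sum_{\lambda\in\sigma(H(t))}h(\lambda)P_t(\lambda)$$
therefore converges weakly, and $\|\Phi_t(h)\|\le C\sup|h|$. Riesz projections at distinct eigenvalues annihilate each other. Hence $P_t(\lambda)\Phi_t(h)=h(\lambda)P_t(\lambda)$, and $\Phi_t$ is multiplicative.

Fix $z\notin\sigma(H)$ and put $r(\lambda)=(\lambda-z)^{-1}$. For large $n$, the residue theorem gives
$$R_t(z)-\sum_{|\lambda|<n^2}\frac{P_t(\lambda)}{\lambda-z}=\frac1{2\pi i}\oint_{|w|=n^2}\frac{R_t(w)}{w-z}\,dw.$$
The right side tends to $0$ by Lemma 4.3, so $\Phi_t(r)=R_t(z)$. It follows that $R_t(z)\Phi_t(1)=R_t(z)$, and thus $\Phi_t(1)=I$.

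The map $t\mapsto\Phi_t(h)$ is weakly measurable. Indeed, $\{\Delta_+^\bullet\ne0\}$ is a countable disjoint union of Borel sets, each contained in a disc where $\Delta_+$ is univalent. Each of these sets contributes at most one term to the series, and by (6.1) that term is a Borel function of $t$. We may therefore define
$$\Phi(h)=\mathcal G^{-1}\Big(\int^\oplus\Phi_t(h)\,\frac{dt}{2\pi}\Big)\mathcal G,\qquad E(\omega)=\Phi(\chi_{\omega\cap\sigma(H)})$$
for Borel sets $\omega\subseteq\mathbb C$. The map $\Phi$ is multiplicative and $\Phi(1)=I$. For $f,g\in L^2(\mathbb R)$,
$$(g,\Phi(h)f)=\frac1{2\pi}\int_0^{2\pi}\sum_{\lambda\in\sigma(H(t))}h(\lambda)\big((\mathcal Gg)(\cdot,t),P_t(\lambda)(\mathcal Gf)(\cdot,t)\big)\,dt,\tag{6.3}$$
and this converges absolutely by (6.2). By dominated convergence, $E$ is a countably additive spectral measure carried by $\sigma(H)$, and $\Phi(h)=\int h\,dE$.

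Finally, let $S=\int\lambda\,dE(\lambda)$. By (A.2) and (2.6), $(S-z)^{-1}=\Phi(r)=R(z)$. Hence $H=S$. ∎

## 7. Proofs of Theorems 3.2 and 3.3

We examine (3.2) first near a finite point and then at infinity.

**Lemma 7.1.** *For $\lambda_0\in\sigma(H(t))$, the following are equivalent.*

*(i) An inequality of the form (3.2) holds on $\sigma(H)$ near $\lambda_0$.*

*(ii) $N/\Delta_+^\bullet$ is analytic at $\lambda_0$.*

*(iii) All root functions of $H(t)$ at $\lambda_0$ are eigenfunctions.*

*If these hold and $\Delta_+^\bullet(\lambda_0)=0$, then $N(\lambda_0)=0$, $\Delta_+(\lambda_0)^2=1$, and $\Delta_+^{\bullet\bullet}(\lambda_0)\ne0$.*

*Proof.* Since $N/\Delta_+^\bullet$ is meromorphic and $\lambda_0$ is not isolated in $\sigma(H)$, (i) and (ii) are equivalent.

Let $p\ge0$ be the order of vanishing of $\Delta_+^\bullet$ at $\lambda_0$, so that $\Delta_+-\cos t$ vanishes there to order $p+1$. Condition (iii) holds exactly when the pole of $R_t$ at $\lambda_0$ is simple [11, Sect. III.6.5]. By (2.4) and the linear independence of $\theta$ and $\phi$, this means that
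$$M(z)-e^{-it}I=N(z)+\big(\Delta_+(z)-\cos t+i\sin t\big)I=O(|z-\lambda_0|^p).\tag{7.1}$$
The traceless part of (7.1) is (ii). Conversely, (ii) implies (7.1): this is trivial for $p=0$, while for $p\ge1$ we have $N(\lambda_0)=0$ and hence $\sin^2t=\det N(\lambda_0)=0$.

In the latter case, $\Delta_+^2-1=-\det N$ vanishes at $\lambda_0$ to order exactly $p+1$ and at least $2p$. Thus $p=1$. ∎

*Completion of the proof of Theorem 3.1.* Lemma 7.1 gives all the remaining claims except the description of $\sigma(H)$. Near any $\lambda_0\in\sigma(H)$, either $\Delta_+$ or a branch of $(1-\Delta_+^2)^{1/2}$ is a conformal coordinate. In this coordinate $\sigma(H)$ is a real interval. So the components of $\sigma(H)$ are at most countably many simple analytic curves. None is a closed loop, because the harmonic function $\operatorname{Im}\Delta_+$ would vanish inside it. ∎

For the analysis at infinity, put
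$$W=\{w:|\operatorname{Re}w|\le2/3,\ |\operatorname{Im}w|\le A+1\},\qquad D_k=k^2+2kW,$$
$$\tau_k=|\mu_k-\lambda_k^+|+|\mu_k-\lambda_k^-|.$$
We have $(k^2+2kw)^{1/2}=k+w+O(1/k)$, locally uniformly in $w$. By (2.3), for each $k_0$ the rectangles $D_k$, $k\ge k_0$, therefore cover all but a bounded part of $\sigma(H)$.

**Lemma 7.2.** *Uniformly for large $k$ and $z\in D_k$,*
$$k^2|\Delta_+^\bullet(z)|\asymp|z-\delta_k|,\qquad k^2\beta(z)\asymp|z-\delta_k|+\tau_k,\tag{7.2}$$
$$\beta(z)\asymp|\phi(z,\pi)|+\nu^{-1}|\Delta_-(z)|+|\Delta_+^\bullet(z)|.\tag{7.3}$$

*Proof.* Set $z=k^2+2kw$, let a dot denote $d/dw$, and define
$$(u,a,b,c)(w)=(-1)^k\big(\Delta_+(z),\ \Delta_-(z),\ k\phi(z,\pi),\ \theta'(z,\pi)/k\big).$$
By (2.2), these entire functions converge locally uniformly to $(\cos\pi w,\,0,\,\sin\pi w,\,-\sin\pi w)$ as $k\to\infty$. In particular, their derivatives are uniformly bounded on $W$. By (2.1),
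$$q:=u^2-1=a^2+bc.$$

Let $m,d,\ell_\pm$ be the values of $w$ corresponding to $\mu_k,\delta_k,\lambda_k^\pm$. They all tend to $0$. After dividing $b$, $\dot u$, and $q$ by the corresponding linear factors, we obtain entire functions whose limits have no zeros in $W$. Hence, on $W$,
$$|b|\asymp|w-m|,\qquad|\dot u|\asymp|w-d|,\qquad q=(w-\ell_+)(w-\ell_-)\eta,\tag{7.4}$$
where $|\eta|\asymp1$ and $|\dot\eta|\lesssim1$. Since $|\dot u|=2k|\Delta_+^\bullet|$, this proves the first relation in (7.2).

Let $s=|a|+|b|+|c|$, so that $s\asymp k\beta$. The function $s$ is uniformly Lipschitz on $W$, and $s\ge|b|\gtrsim|w-m|$. Therefore
$$s(w)\asymp|w-m|+s(m).\tag{7.5}$$
At $w=m$ we have $b=0$, $|\dot b|\asymp1$, and $|u|\asymp1$, as well as
$$q=a^2,\qquad\dot q=2u\dot u=2a\dot a+\dot b\,c.$$
It follows that
$$s(m)\asymp|q(m)|^{1/2}+|\dot q(m)|\asymp|a(m)|+|m-d|.\tag{7.6}$$
Put $e_\pm=m-\ell_\pm$. By (7.4), $q=e_+e_-\eta$ and $\dot q=(e_++e_-)\eta+e_+e_-\dot\eta$ at $m$. As $e_\pm\to0$, we also get
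$$s(m)\asymp|e_+e_-|^{1/2}+|e_++e_-|\asymp|e_+|+|e_-|=\frac{\tau_k}{2k}.$$
The second comparison holds because both sides are continuous, homogeneous of degree one, and vanish only at $e_+=e_-=0$.

By (7.6), $|m-d|\lesssim s(m)$, so we may replace $|w-m|$ by $|w-d|$ in (7.5). This gives the second relation in (7.2). Finally, (7.4)–(7.6) and the bound $|a(w)-a(m)|\lesssim|w-m|$ yield
$$s(w)\asymp|w-m|+|w-d|+|a(w)|\asymp|b(w)|+|\dot u(w)|+|a(w)|,$$
which is (7.3). ∎

*Proof of Theorem 3.2.* By (2.1), the function in (i) equals $\theta'(z,\pi)/\Delta_+^\bullet(z)$. Necessity is thus contained in Theorem 3.1. Conversely, (i) and (ii) give (3.2) on every bounded part of $\sigma(H)$. By (7.3), condition (ii) alone gives (3.2) outside a bounded part. Theorem 3.1 now applies. ∎

*Proof of Theorem 3.3.* By Lemma 7.1 and compactness, (ii) holds if and only if (3.2) holds on each bounded part of $\sigma(H)$. Also, (ii) implies (i): at a multiple zero of $\Delta_+^2-1$ we have $\Delta_+^\bullet=0$, hence $N=0$, and in particular $\phi(\cdot,\pi)=0$. It remains to show that, given (ii), conditions (3.2) and (iii) are equivalent.

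By (7.2), condition (3.2) then holds if and only if $\tau_k\le C|\lambda-\delta_k|$ for all large $k$ and all $\lambda\in\sigma(H)\cap D_k$. Since $\lambda_k^+\in\sigma(H)$ and $\lambda_k^+-\delta_k=o(k)$, the points of $\sigma(H)$ nearest to $\delta_k$ lie in $D_k$. The condition therefore reads
$$\tau_k\le C\operatorname{dist}(\delta_k,\sigma(H))\quad\text{for all large }k.\tag{7.7}$$
For large $k\notin\mathcal Q$ this is automatic, because Lemma 7.1 gives $\beta(\delta_k)=0$ and then (7.2) gives $\tau_k=0$. For $k\in\mathcal Q$ it is equivalent to (iii), because $|\lambda_k^+-\lambda_k^-|\le\tau_k$ and finitely many terms do not affect boundedness. ∎

## 8. Concluding Remarks

**Remark 8.1.** Formula (6.1) is valid for every Hill operator at each point where $\Delta_+^\bullet\ne0$. Lemmas 4.2 and 7.2 thus give
$$\|P_t(\lambda)\|\asymp\frac{\beta(\lambda)}{|\Delta_+^\bullet(\lambda)|}\asymp1+\frac{\tau_k}{|\lambda-\delta_k|}$$
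for large $k$ and $\lambda\in\sigma(H(t))\cap D_k$, $\lambda\ne\delta_k$. The analytic and geometric forms of the criterion are two ways of bounding this one norm.

**Remark 8.2.** Condition (b) of Theorem 3.1 is not among the criteria of [9]. For general operators it does not imply similarity to a normal operator, even for rank-one perturbations of unitary operators [14].

**Remark 8.3.** The spectral matrix of [9] can be read off from (6.3). We have $Y(z,x+\pi)=Y(z,x)M$ and $JM^\top=M^{-1}J$. By (2.5), the kernel of $P_t(\lambda)$, extended to $\mathbb R^2$, is therefore multiplied by $e^{it}$ under $x\mapsto x+\pi$ and by $e^{-it}$ under $y\mapsto y+\pi$. For compactly supported $f$ and $g$, the Gel'fand sums in (6.3) thus unfold to integrals over $\mathbb R$.

Adding the contributions of $t$ and $2\pi-t$ replaces $M-e^{-it}I$ by $2N$. Substituting $\Delta_+^\bullet\,d\lambda=-\sin t\,dt$, we obtain, for $H$ of scalar type and bounded Borel sets $\omega$,
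$$(E(\omega)f)(x)=\frac1{2\pi}\int_{\omega\cap\sigma(H)}\frac{d\lambda}{\sqrt{1-\Delta_+(\lambda)^2}}\,Y(\lambda,x)\begin{pmatrix}\phi(\lambda,\pi)&-\Delta_-(\lambda)\\-\Delta_-(\lambda)&-\theta'(\lambda,\pi)\end{pmatrix}\int_{\mathbb R}Y(\lambda,y)^\top f(y)\,dy.$$
The square root is nonnegative, and the arcs are oriented by increasing $t\in[0,\pi]$. Letting $\omega$ increase to $\mathbb C$ gives the $L^2(\mathbb R)$-convergent eigenfunction expansion of $f$. The weighted model space of [9, Sect. 7] is not needed for the criterion, and we do not rederive it.

## Appendix A. Scalar-Type Operators in Brief

A *spectral measure* in a Hilbert space is a map $E$ from the Borel subsets of $\mathbb C$ to bounded projections such that $E(\mathbb C)=I$, $E(\omega\cap\omega')=E(\omega)E(\omega')$, and each $(g,E(\cdot)f)$ is countably additive. Such a map is bounded and strongly countably additive [6, Ch. XV]. An operator $S$ is a *spectral operator of scalar type* if, for some spectral measure $E$,
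$$Sf=\lim_{n\to\infty}\int_{|\lambda|\le n}\lambda\,dE(\lambda)f,$$
with domain the set of all $f$ for which the limit exists [6, Ch. XVIII].

We use one general theorem, due to Mackey and Wermer ([20], [6, Sect. XV.6]): *for each spectral measure $E$ there is a bounded, boundedly invertible operator $U$ such that all $UE(\omega)U^{-1}$ are orthogonal projections.* Thus $USU^{-1}$ is normal, and the spectral theorem gives
$$\|(S-z)^{-1}\|\le\frac{\|U\|\,\|U^{-1}\|}{\operatorname{dist}(z,\sigma(S))},\qquad z\notin\sigma(S).\tag{A.1}$$
It also shows that if $E$ is carried by a closed set $\Sigma$, then
$$(S-z)^{-1}=\int_\Sigma\frac{dE(\lambda)}{\lambda-z},\qquad z\notin\Sigma.\tag{A.2}$$

## References

[1] N.-E. Benamara and N. Nikolski, *Resolvent tests for similarity to a normal operator*, Proc. London Math. Soc. **78**, 585–626 (1999).

[2] G. D. Birkhoff, *Boundary value and expansion problems of ordinary linear differential equations*, Trans. Amer. Math. Soc. **9**, 373–395 (1908).

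[3] P. Djakov and B. Mityagin, *Spectral triangles of Schrödinger operators with complex potentials*, Selecta Math. **9**, 495–528 (2003).

[4] P. Djakov and B. Mityagin, *Criteria for existence of Riesz bases consisting of root functions of Hill and 1D Dirac operators*, J. Funct. Anal. **263**, 2300–2332 (2012).

[5] R. J. Duffin and J. J. Eachus, *Some notes on an expansion theorem of Paley and Wiener*, Bull. Amer. Math. Soc. **48**, 850–855 (1942).

[6] N. Dunford and J. T. Schwartz, *Linear Operators, Part III: Spectral Operators*, Wiley–Interscience, New York, 1988.

[7] I. M. Gel'fand, *Expansion in characteristic functions of an equation with periodic coefficients*, Dokl. Akad. Nauk SSSR **73**, 1117–1120 (1950).

[8] F. Gesztesy and V. Tkachenko, *When is a non-self-adjoint Hill operator a spectral operator of scalar type?*, C. R. Acad. Sci. Paris, Ser. I **343**, 239–242 (2006).

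[9] F. Gesztesy and V. Tkachenko, *A criterion for Hill operators to be spectral operators of scalar type*, J. Analyse Math. **107**, 287–353 (2009); arXiv:math/0610502.

[10] F. Gesztesy and V. Tkachenko, *A Schauder and Riesz basis criterion for non-self-adjoint Schrödinger operators with periodic and antiperiodic boundary conditions*, J. Diff. Eq. **253**, 400–437 (2012).

[11] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, Berlin, 1976.

[12] D. McGarvey, *Operators commuting with translation by one, II and III*, J. Math. Anal. Appl. **11**, 564–596, and **12**, 187–234 (1965).

[13] A. Minkin, *Spectrality of ordinary differential operators*, arXiv:math/0409181.

[14] N. Nikolski and S. Treil, *Linear resolvent growth of rank one perturbation of a unitary operator does not imply its similarity to a normal operator*, J. Analyse Math. **87**, 415–431 (2002).

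[15] J. Pöschel and E. Trubowitz, *Inverse Spectral Theory*, Academic Press, Boston, 1987.

[16] F. S. Rofe-Beketov, *The spectrum of non-selfadjoint differential operators with periodic coefficients*, Sov. Math. Dokl. **4**, 1563–1566 (1963).

[17] M. I. Serov, *Certain properties of the spectrum of a non-selfadjoint differential operator of the second order*, Sov. Math. Dokl. **1**, 190–192 (1960).

[18] O. A. Veliev, *Spectrum and spectral singularities of differential operators with complex-valued periodic coefficients*, Diff. Eqs. **19**, 983–989 (1983).

[19] O. A. Veliev, *On the spectral singularities and spectrality of the Hill operator*, arXiv:1401.6074.

[20] J. Wermer, *Commuting spectral measures on Hilbert space*, Pacific J. Math. **4**, 355–361 (1954).
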